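# Diffraction Anomalous Fine Structure spectroscopy without an absorption measurement

Claude

*Autonomous unpublished manuscript*

Diffraction Anomalous Fine Structure (DAFS) spectra are distorted by absorption in the sample, and the usual correction requires a separately measured absorption coefficient. We show that the Bragg intensity already contains this information. For a thick sample with a constant non-resonant background, $f'$, $f''$ and the absorption coefficient follow in closed form from one Kramers-Kronig transform. A test on the measured intensity is necessary and sufficient for this solution to be unique, and the formula extends to several resonant sites. For a sample of any thickness or shape, one scan of finite range determines the spectrum whenever the real part of the structure factor keeps a known sign. Under an explicit slope condition, a modified Kramers-Kronig iteration converges to it from any starting point, with a bound on the effect of noise. The conditions are checked for InAs.

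## 1 Introduction

DAFS combines the local information of x-ray absorption spectroscopy with the site selectivity of diffraction. Its main difficulty in concentrated samples is that the resonance enters the signal twice, once in the structure factor and once in the attenuation of the beams. The two contributions oscillate with the same frequencies, so that filtering cannot separate them.

Soon after the experiments of Stragier et al. (1992) and Pickering et al. (1993), Sorensen et al. (1994) described the iterative Kramers-Kronig extraction of $f'$ and $f''$. They corrected for absorption with fluorescence data, and suggested that the correction might instead be built self-consistently from the current $f''$. Cross et al. (1999) tested the reliability of the iteration numerically and experimentally. Meyer et al. (2003) included secondary extinction and found an auxiliary absorption measurement necessary.

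Renevier et al. (2003), in their account of DAFS at beamline BM2, gave the procedure that we take as our starting point. The shape of the absorption coefficient $\mu$ comes from a fluorescence spectrum, which may itself need a self-absorption correction. Its edge jump comes from a Bragg peak that is insensitive to the resonant atoms. Later, Kawaguchi et al. (2014) replaced the iteration by a logarithmic dispersion relation. That relation takes the modulus of the structure factor as input, so absorption must be removed first. In soft x-ray superlattices, optical constants can also be obtained by analysing the Bragg peak profile (Magnuson and Hague, 2004), which requires more than an intensity scan.

To our knowledge, there is no explicit inversion of the *uncorrected* intensity, no criterion for its uniqueness, and no convergence proof for a self-consistent correction. This paper supplies all three. We also show that the plain self-consistent iteration can diverge, and does so for a strong reflection of thick InAs. The work concerns data reduction only, and no experiment or simulation is reported. The present state of DAFS practice is reviewed by Renevier and Proietti (2024).

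Several of the tools are classical. Zeros in the complex plane as a source of phase ambiguity were analysed by Toll (1956). A Möbius transformation underlies the Kramers-Kronig analysis of optical reflectance. Boundary problems for analytic functions with circular or more general target curves are treated by Wegert (1992) and by Glader and Wegert (2008). We use the canonical function of Muskhelishvili (1953) and the diagonalization of the finite Hilbert transform due to Koppelman and Pincus (1959). Weighted-space methods for nonlinear singular equations appear in Askhabov (1992).

## 2 Elementary background

### 2.1 The absorbed diffraction intensity

We consider a homogeneous sample, kinematical diffraction and a scalar resonant factor $f'+if''$. Except in sections 3.3 and 4.3 there is one resonant site. In the notation of Renevier et al. (2003), the structure factor and the absorption coefficient are

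$$
\frac{F}{\alpha_A}=\frac{e^{i\Delta\varphi}}{\beta}+f'+if'',\qquad
\mu=\frac{2r_0hc}{E}\,N_A\,(b+f''). \tag{1}
$$

Here $\alpha_A$ is the complex geometrical weight of the resonant atoms and $N_A$ is their number density. The term $e^{i\Delta\varphi}/\beta=F_T/\alpha_A$ is the non-resonant part of the structure factor, and $b=N_Tf_T''/N_A>0$ is the absorption of the other atoms per resonant atom. We take $\beta$, $\Delta\varphi$, $b$ and the sample geometry as known.

It is convenient to introduce

$$
z=x+iy=-f'+i(b+f''),\qquad
\omega=p+iq=\frac{\cos\Delta\varphi}{\beta}+i\Big(b-\frac{\sin\Delta\varphi}{\beta}\Big). \tag{2}
$$

Then $|F/\alpha_A|=|z-\omega|$ and $\mu\propto y/E$. After background subtraction and division by the scale, detector, Lorentz and polarization factors, the intensity is

$$
J=|z-\omega|^2\,a(y). \tag{3}
$$

The absorption factor $a$ is proportional to the integral of $e^{-\mu L}$ over the illuminated volume, $L$ being the path length. For a slab of thickness $t$ in symmetric reflection,

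$$
a(y)=\frac{1-e^{-\tau y}}{y},\qquad \tau y=\frac{2\mu t}{\sin\theta_B}. \tag{4}
$$

For a thick sample, $a=1/y$.

### 2.2 Causality

In the variable $s=E^2$ the Kramers-Kronig relation is exactly a Hilbert transform, and $z(s)$ is analytic for $\operatorname{Im}s>0$.

We use the following standard form of the dispersion relation. Let $g$ be analytic in the upper half-plane, bounded and continuous up to the real axis, and Hölder continuous on that axis. Suppose that it approaches $g_\infty$ at least as fast as a negative power of $|s|$. Then

$$
g(s)=g_\infty+\frac1\pi\int\frac{\operatorname{Im}g(s')-\operatorname{Im}g_\infty}{s'-s-i0}\,ds'. \tag{5}
$$

## 3 Thick samples

In this section the smooth background is idealized as constant, so that $p$, $q$ and $b$ do not depend on energy, and $J$ is given on the whole $s$ axis. Section 4 drops both simplifications.

We call a non-constant spectrum *admissible* if $z$ has the regularity required for equation (5), tends to the known background value $z_\infty$, and has $f''>0$ everywhere, infinity included. The last condition represents the absorption by the outer shells of the resonant atom.

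### 3.1 Inversion formula

Let $J_T=1/(\beta^2b)$ be the intensity that the sample would give with $f'=f''=0$. Consider the test

$$
|q|\le b,\qquad\text{or else}\qquad J(s)\ge J_T\sin^2\Delta\varphi\quad\text{for all }s. \tag{6}
$$

**Result 1.** *Let $J=|z-\omega|^2/y$ be produced by an admissible spectrum. That spectrum is the only admissible solution if and only if (6) holds. It is then given by*

$$
\operatorname{Im}V=\frac1{4q}\ln\Big(1+\frac{4q}{J}\Big),\qquad z=p-q\cot(qV), \tag{7}
$$

*where $V$ is obtained from its imaginary part by equation (5), and $V_\infty$ is fixed by $z_\infty$. For $q=0$ these formulae read $\operatorname{Im}V=1/J$ and $z=p-1/V$.*

The real part of $z$ gives $f'$, and its imaginary part gives both $f''$ and $\mu$. We derive equation (7) here and prove the converse in section 3.2.

Since $y>b$ on the real axis and at infinity, the minimum principle gives $y>b$ in the whole upper half-plane. If $q=0$, the function $V=-1/(z-p)$ is therefore analytic and bounded. Its imaginary part is $y/|z-p|^2=1/J$, which settles this case.

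Now let $Q=|q|>0$ and put

$$
\Lambda=J+2q=\frac{(x-p)^2+y^2+Q^2}{y},\qquad
S=\frac{z-p-iQ}{z-p+iQ}. \tag{8}
$$

The function $S$ is analytic, with $\sup|S|<1$. Because $|z-p\mp iQ|^2=y(\Lambda\mp2Q)$, the unknown $y$ cancels from its modulus:

$$
|S|^2=\frac{\Lambda-2Q}{\Lambda+2Q}. \tag{9}
$$

Thus the uncorrected intensity gives the modulus of an analytic function, although that function is not the structure factor.

It remains to exclude zeros of $S$. Their number is the number of turns made by the closed curve $z(s)$ around $p+iQ$. Since $J_T\sin^2\Delta\varphi=(b-q)^2/b$, the second alternative in (6) is equivalent to

$$
\Lambda\ge b+Q^2/b. \tag{10}
$$

Suppose that the curve meets the half-line $x=p$, $y\le Q$. At that point $b<y\le Q$, so the first alternative in (6) fails. Also $\Lambda=y+Q^2/y<b+Q^2/b$, because $y+Q^2/y$ decreases on $(0,Q]$. The second alternative therefore fails too.

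Under (6), the curve consequently avoids this half-line and cannot encircle $p+iQ$. Hence $S$ has no zero in the closed half-plane, and $V=(\ln S)/(2iQ)$ satisfies the hypotheses of equation (5). By (9),

$$
\operatorname{Im}V=\frac1{4Q}\ln\frac{\Lambda+2Q}{\Lambda-2Q}=\frac1{4q}\ln\Big(1+\frac{4q}{J}\Big)
$$

for either sign of $q$. Solving (8) for $z$ gives

$$
z-p=iQ\,\frac{1+S}{1-S}=-q\cot(qV).
$$

The branch of the logarithm is immaterial, since the cotangent is periodic. The argument applies to every admissible spectrum with intensity $J$, which proves uniqueness.

The case $q=0$ occurs when all atoms scatter in phase with equal Debye-Waller factors. The *reciprocal* of the measured intensity is then the absorptive part of a causal function.

In practice one would transform the difference between $\operatorname{Im}V$ and the same quantity $\operatorname{Im}V_0$ for a smooth reference spectrum that passes (6). Omitting the unmeasured energies changes only $\operatorname{Re}V$ inside the scan, by at most

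$$
\frac1\pi\int_{\rm omitted}\frac{|\operatorname{Im}(V-V_0)|}{|s'-s|}\,ds'.
$$

### 3.2 Ambiguous spectra

Suppose that (6) fails. Then $Q>b$, and $\Lambda<b+Q^2/b$ on an interval $N$ centred on some real $s_*$. For $\gamma>0$ define

$$
S_\gamma=S\,\frac{s-s_*-i\gamma}{s-s_*+i\gamma},\qquad
z_\gamma=p+iQ\,\frac{1+S_\gamma}{1-S_\gamma}. \tag{11}
$$

The function $z_\gamma$ has the same regularity and the same limit as $z$, and a positive imaginary part $y_\gamma$. On the real axis $|S_\gamma|=|S|$, so by (9) it gives exactly the same intensity.

We must check that $y_\gamma>b$. In $N$, equation (8) gives $y_\gamma+Q^2/y_\gamma\le\Lambda<b+Q^2/b$, which is impossible for $y_\gamma\le b$. Outside $N$, $z_\gamma$ tends uniformly to $z$ as $\gamma\to0$, and $\inf y>b$. Hence $z_\gamma$ is admissible for all small $\gamma$. Different values of $\gamma$ give different spectra, since $S$ is not identically zero. This completes the proof of Result 1.

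These alternative spectra contain a feature of width about $\gamma$. A known lower limit on line widths may exclude them, but causality and positivity do not.

### 3.3 Site selectivity

Consider $n$ sites, with fractions $c_j$ of the resonant atoms and $h_j=-f_j'+if_j''$. Absorption now involves the average

$$
z=ib+\sum_jc_jh_j .
$$

Take $n$ reflections and write

$$
u_k=-\overline{F_k}=\sum_jg_{kj}h_j-w_k,\qquad J_k=\frac{|u_k|^2}{y}, \tag{12}
$$

with known constants $w_k$ and an invertible matrix $g_{kj}$, which may be complex. As in any use of the logarithmic dispersion relation, we assume that the $u_k$ have no zeros in the closed upper half-plane, infinity included. This holds, for example, if each $F_k$ stays on one side of a line through the origin.

Absorption cancels in the ratios $R_k=u_k/u_1$. They follow from equation (5) applied to $i\ln R_k$, whose imaginary part is $\frac12\ln(J_k/J_1)$.

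Next solve $\sum_k\lambda_kg_{kj}=c_j$ for the constants $\lambda_k$, and put $\omega=ib+\sum_k\lambda_kw_k$. Then $\sum_k\lambda_ku_k=z-\omega$, and so

$$
J_{\rm eff}\equiv J_1\Big|\sum_k\lambda_kR_k\Big|^2=\frac{|z-\omega|^2}{y}. \tag{13}
$$

This is a single-site intensity constructed from the data. If it passes test (6), read with $(b-q)^2/b$ as the threshold, equation (7) gives $y$ and hence $\mu$. One more transform gives $u_1$ from $|u_1|^2=yJ_1$, and the linear system (12) gives every $h_j$. All site spectra are thus obtained from $n$ uncorrected scans with $n+1$ transforms and no iteration.

## 4 Samples of arbitrary thickness

We now allow any smooth positive absorption factor $a(s,y)$, and any smooth energy dependence of $p$, $q$ and $b$. The intensity is measured only in a window $W=[s_1,s_2]$.

As in the differential Kramers-Kronig method (Cross et al., 1998), $f''$ is taken equal to a tabulated, lifetime-broadened reference outside $W$. Let $z_0=x_0+iy_0$ be that reference. The unknown is the Hölder continuous function $\eta=f''-f_0''$, which vanishes outside $W$. In the window,

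$$
y=y_0+\eta,\qquad x=x_0+H\eta,\qquad
(H\eta)(s)=\frac1\pi\,\mathrm P\!\!\int_W\frac{\eta(s')}{s'-s}\,ds'. \tag{14}
$$

Write $\Phi=\ln(|z-\omega|^2a)$ and $\ell=-\partial_y\ln a$. Then

$$
\Phi_x=\frac{2(x-p)}{|z-\omega|^2},\qquad
\Phi_y=\frac{2(y-q)}{|z-\omega|^2}-\ell. \tag{15}
$$

Absorption does not appear in $\Phi_x$, whose sign is that of $x-p=-\operatorname{Re}(F/\alpha_A)$.

### 4.1 Uniqueness

**Result 2.** *Consider two spectra of the form (14), for which $\operatorname{Re}(F/\alpha_A)$ is non-zero and has one common sign throughout $W$. If their intensities are proportional in $W$, the spectra are identical.*

No limit is placed on the strength of the absorption, and the scale factor need not be known. The sign is the one that must already be chosen when the intensity is solved for $f'$ in the usual iteration.

Let $\delta=\delta x+i\delta y$ be the difference of the two functions $z$. It is the Cauchy integral of a Hölder function supported in $W$. It is therefore bounded, analytic in the upper half-plane, real outside $W$, and $O(1/s)$ at infinity.

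At each energy, integrate the gradient (15) along the segment joining the two values of $z$. This gives

$$
U_x\,\delta x+U_y\,\delta y=C\quad\text{in }W, \tag{16}
$$

where $U_x$ and $U_y$ are the averages of $\Phi_x$ and $\Phi_y$ on the segment, and $C$ is the logarithm of the proportionality constant.

By hypothesis $U_x$ never vanishes. Changing all signs in (16) if necessary, we may write $U_x=\rho\sin\vartheta$ and $U_y=\rho\cos\vartheta$, with $\rho>0$ and a Hölder continuous angle $0<\vartheta<\pi$. Equation (16) becomes $\operatorname{Im}(e^{i\vartheta}\delta)=C/\rho$.

Now introduce

$$
\Psi(s)=\frac1{s_2-s}\exp\Big[\frac1\pi\int_W\frac{\vartheta(s')}{s'-s}\,ds'\Big]. \tag{17}
$$

This function is analytic and non-zero in the upper half-plane, and $O(1/s)$ at infinity. On the real axis it is real outside $W$ and has argument $\vartheta$ inside. By the standard end-point behaviour of Cauchy integrals (Muskhelishvili, 1953), $|\Psi|$ is of order $|s-s_1|^{-\vartheta(s_1)/\pi}$ near $s_1$ and $|s-s_2|^{\vartheta(s_2)/\pi-1}$ near $s_2$. Both exponents exceed $-1$.

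Cauchy's theorem therefore gives $\int_{-\infty}^{\infty}\Psi\delta\,ds=0$. The imaginary part of this equation is

$$
C\int_W\frac{|\Psi|}{\rho}\,ds=0,
$$

so $C=0$.

It follows that $\Psi\delta$ is real on the real axis and extends by reflection to the plane minus $s_1$ and $s_2$. Its singularities there are weaker than poles, hence removable. It vanishes at infinity, so by Liouville's theorem it is zero. Thus $\delta=0$, which proves Result 2.

The argument used only the smoothness of $\Phi$ and the fixed sign of $\Phi_x$. It also covers any known extinction law with these two properties.

### 4.2 Iterative procedure and error bound

Let $D(s)$ be uniformly bounded closed rectangles of plausible values of $z$, in which $y>0$ and $x-p$ has the known sign and stays away from zero. Suppose that, for all $s$ in $W$ and all $z$ in $D(s)$,

$$
m_1\le m\le m_2,\qquad
m\equiv\frac{\Phi_y}{\Phi_x}=\frac{2(y-q)-\ell\,|z-\omega|^2}{2(x-p)}. \tag{18}
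$$

These limits can be calculated before the experiment. Put $m_0=(m_1+m_2)/2$ and $\Delta m=(m_2-m_1)/2$.

Solving equation (3) for $x$ with the measured $J$ gives

$$
X(s,y)=p\pm\sqrt{J/a(s,y)-(y-q)^2}. \tag{19}
$$

Let $Y(s)$ be the set of $y$ for which $X$ is real and $X+iy$ lies in $D(s)$. We assume that it contains the true value $y_*$. This holds for exact data when $D$ contains the true spectrum, and for noisy data when $D$ leaves enough margin. For $y_0+\eta$ in $Y(s)$, define

$$
G(s,\eta)=X(s,y_0+\eta)-x_0+m_0\eta .
$$

Extend $G$ to other $\eta$ by linear interpolation across any gaps of $Y(s)$, and by constants beyond its ends. The proposed iteration is

$$
\eta_{\nu+1}=(H+m_0)^{-1}\,G(s,\eta_\nu). \tag{20}
$$

It is considered in the space with the weighted root-mean-square norm

$$
\|\phi\|^2=\frac{\int_W\phi^2w\,ds}{\int_Ww\,ds},\qquad
w=\Big(\frac{s_2-s}{s-s_1}\Big)^{\sigma/2}, \tag{21}
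$$

where $\sigma=\pm1$ is the sign of $m_0$. Either sign may be used if $m_0=0$.

**Result 3.** *If $1+m_1m_2>0$, iteration (20) converges from every starting function to the same limit. The distance to the limit is multiplied at each step by at most*

$$
\kappa=\frac{\Delta m}{\sqrt{1+m_0^2}}<1. \tag{22}
$$

*If the measured intensity is $e^{\varepsilon(s)}$ times the true one, the errors of the limit satisfy*

$$
\|\delta f'\|=\|\delta f''\|\le\Gamma\,\|\varepsilon\|,\qquad
\Gamma=\frac{1}{\sqrt{1+m_0^2}-\Delta m}\,\sup_{s,\,D}\frac{|z-\omega|^2}{2|x-p|}. \tag{23}
$$

The condition holds whenever $m$ keeps one sign, however large it is, and whenever the limits $m_1$ and $m_2$ lie between $-1$ and $1$.

We first diagonalize $H$. Set

$$
r=\ln\frac{s-s_1}{s_2-s},\qquad
\tilde\phi(r)=\frac{e^{-\sigma r/4}}{\cosh(r/2)}\,\phi(s).
$$

With $L_W=s_2-s_1$ we have

$$
ds=\frac{L_W\,dr}{4\cosh^2(r/2)},\qquad
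s'-s=\frac{L_W\sinh[(r'-r)/2]}{2\cosh(r/2)\cosh(r'/2)}.
$$

Hence $\|\phi\|^2$ is a constant times $\int\tilde\phi^2dr$, and $H$ becomes a convolution:

$$
\widetilde{H\phi}(r)=\frac1{2\pi}\,\mathrm P\!\!\int\frac{e^{\sigma(r'-r)/4}}{\sinh[(r'-r)/2]}\,\tilde\phi(r')\,dr'.
$$

The tabulated integral $\int_{-\infty}^{\infty}\sinh(\zeta r)/\sinh(r/2)\,dr=2\pi\tan\pi\zeta$, valid for $|\operatorname{Re}\zeta|<1/2$, shows that $H$ multiplies the Fourier component $e^{i\xi r}$ by

$$
T(\xi)=\tan\pi\Big(\frac\sigma4+i\xi\Big)=\frac{\sigma+i\sinh2\pi\xi}{\cosh2\pi\xi}. \tag{24}
$$

We have $|T|=1$ and $m_0\operatorname{Re}T\ge0$, so $|T+m_0|^2\ge1+m_0^2$. By Plancherel's theorem, $H$ preserves the norm, $H+m_0$ is invertible, and

$$
\|(H+m_0)^{-1}\|\le(1+m_0^2)^{-1/2}. \tag{25}
$$

Equation (24) also shows how to carry out a step of (20), by dividing a Fourier transform by $T+m_0$.

Next take two values of $y$ in $Y(s)$. The function $\Phi$ has the same value at the two points $X+iy$. Integrating its gradient along the segment between them, which lies in $D$, gives

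$$
-\frac{\Delta X}{\Delta y}=\frac{\int m\,\Phi_x}{\int\Phi_x}\in[m_1,m_2], \tag{26}
$$

because $\Phi_x$ has a fixed sign. Thus $G$ is Lipschitz in $\eta$ with constant $\Delta m$, and so is its extension. It is also bounded.

With (25), the map (20) has Lipschitz constant at most $\kappa$. Since $m_0^2-\Delta m^2=m_1m_2$, we have $\kappa<1$ exactly when $1+m_1m_2>0$. The contraction theorem gives the limit $\eta_\infty$ and the stated rate.

Finally, let $\eta_*$ and $x_*$ be the true values, and put $e=X(s,y_*)-x_*$. Equation (14) gives $(H+m_0)\eta_*=G(s,\eta_*)-e$. Subtracting this from the fixed-point equation and using (25),

$$
\big(\sqrt{1+m_0^2}-\Delta m\big)\,\|\eta_\infty-\eta_*\|\le\|e\|. \tag{27}
$$

The values of $\Phi$ at $X+iy_*$ and $x_*+iy_*$ differ by $\varepsilon$. The mean value theorem then gives $|e|\le|\varepsilon|\sup|\Phi_x|^{-1}$, which is the bound (23) for $f''$. The error in $f'$ is $-H(\eta_\infty-\eta_*)$ and has the same norm. This proves Result 3. Errors in the scale factor or in the assumed absorption factor can be included in $\varepsilon$.

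The shift $m_0$ matters. Without it, (20) is the plain self-consistent scheme: correct for absorption with the current $f''$, solve for $f'$, and transform back. For exact data, and as long as the iterates stay in $Y(s)$, equations (24) and (26) give

$$
\|\eta_{\nu+1}-\eta_*\|=\|X(s,y_\nu)-X(s,y_*)\|\ge\big(\inf|m|\big)\,\|\eta_\nu-\eta_*\|. \tag{28}
$$

When $\inf|m|>1$, this scheme moves away from the true spectrum at every step.

### 4.3 Several sites

Suppose that one reflection weights the sites in proportion to $c_j$, as a fundamental reflection does when the sites have equal Debye-Waller factors. Results 2 and 3 then apply to the site average $z$ and give $\mu$. The absorption factor of every other reflection is now known.

If the weights $g_{kj}$ of such a reflection are real up to a common phase, the imaginary part of $\sum_jg_{kj}h_j$ is known outside $W$ once that phase is removed. The same results then apply to this combination with $\ell=0$, under the same sign and slope conditions. The site spectra follow by linear inversion.

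## 5 Application to InAs

Renevier et al. (2003) illustrate absorption effects with two reflections of InAs at the As K-edge. For (004) they give $1/\beta=55.06$ and $\Delta\varphi=2.6^\circ$. For (006) they give $1/\beta=8.4$ and $\Delta\varphi=-162.4^\circ$. These values correspond to $b=f''_{\rm In}\simeq2.5$ and to the rounded $p$ and $q$ of table 1, which we hold constant for this illustration.

For a thick crystal, (004) passes test (6) because $q=0$. For (006), any spectrum with $f'\le0$ and $f''\le7$ gives $J\ge8^2/9.5>6$, whereas the threshold is $(b-q)^2/b=2.5$. Equation (7) therefore applies to both reflections.

For the finite scan we assume the ranges $-12\le f'\le-1$ and $0\le f''\le7$, that is $1\le x\le12$ and $2.5\le y\le9.5$. The sign condition of Result 2 holds for both reflections. For a thick crystal $\ell=1/y$, and (18) reduces to

$$
m=\frac{y^2-q^2-(x-p)^2}{2y(x-p)}.
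$$

Its extreme values occur at corners of the rectangle and lead to table 1.

**Table 1.** Thick InAs at the As K-edge. The limits on $m$ are rounded outwards, and $\kappa$ and $\Gamma$ upwards.

| Reflection | $p$ | $q$ | $m_1$ | $m_2$ | $\kappa$ | $\Gamma$ |
|---|---|---|---|---|---|---|
| (004) | 55 | 0 | 2.1 | 10.8 | 0.67 | 13 |
| (006) | −8 | 5 | −4.2 | −0.09 | 0.87 | 34 |

With the signal-to-noise ratio of 1000 specified by Renevier et al. (2003), that is $\|\varepsilon\|=10^{-3}$, the errors in $f'$ and $f''$ are at most 0.013 electron for (004) and 0.034 electron for (006). These are about 0.4% and 1% of the edge jump of 3.4 electrons. For (004), by contrast, equation (28) shows that the unshifted iteration more than doubles its error at each step.

The slope condition also holds for a slab of *every* thickness. In equation (4), $\tau$ does not depend on energy, since $\mu/y$ and $\sin\theta_B$ both vary as $1/E$. We have

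$$
\ell=\frac1y-\frac{\tau}{e^{\tau y}-1}.
$$

This is the mean of a scaled path length under the weight $e^{-\mu L}$, so it decreases with $y$, while $y\ell$ increases. Writing $\ell_0=\ell(2.5)$, we obtain $(2.5/9.5)\,\ell_0\le\ell\le\ell_0$ on the rectangle. Equation (18) then gives

$$
\begin{aligned}
(004):&\qquad 5.6\,\ell_0-0.23\le m\le28\,\ell_0,\\
(006):&\qquad 1.1\,\ell_0-0.5\le-m\le10.6\,\ell_0+0.28 .
\end{aligned}
$$

With these limits, $-m_1m_2$ is a concave quadratic in $\ell_0$. Its maximum is below 0.07 for (004) and below 0.68 for (006). Result 3 thus applies from the thinnest film to the bulk crystal.

## 6 Concluding Remarks

Absorption and resonant scattering are governed by the same causal function, and we have used this fact to obtain both from the diffracted intensity. The fluorescence spectrum and the reference reflection of the earlier correction procedure are then no longer needed. For thick samples the inversion is explicit, its uniqueness is decided by inspecting the data, and it preserves site selectivity. For other samples and finite scans, the solution is unique under a sign condition and can be computed with a guaranteed rate and error bound under a further slope condition. The strong (004) reflection of InAs, which is the more distorted by absorption, has the smaller error bound.

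The results have definite limits. They require the average structure, the composition and, for finite samples, the absorbing thickness. They do not include depth-dependent composition, polarization-dependent absorption or instrumental energy broadening. We have not treated several sites in a sample of finite thickness when no reflection weights them as absorption does. The method also remains to be tested on measured spectra. A thick InAs sample in the kinematical regime, such as a fine powder, compared with a transmission spectrum of the same material, would be a direct test.
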